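\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{\bf Parallel flows for the Euler equations in three dimensions: Liouville theorems for flows without swirl or helicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper deals with steady Euler flows in $\R^3$ whose speed lies between two positive constants. In the plane, Hamel and Nadirashvili proved that such flows are parallel, but this is false in space. We first prove that it is true for axisymmetric flows without swirl, with no assumption on the vorticity, on the pressure or on the existence of limits at infinity. We then drop the symmetry, and obtain the same conclusion for all flows which are orthogonal to their vorticity and whose pressure is bounded from below. The orthogonality can be relaxed to an inequality with an optimal constant. In the axisymmetric case, the absence of stagnation points leads to a semilinear elliptic equation for the stream function, and a comparison argument for this equation bounds the pressure. The rest of the proof is based on a Liouville theorem for a nonlinear first-order system satisfied by a suitable multiple of the velocity.
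\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{intro}

We write $|\ |$ for the Euclidean norm of vectors and matrices, and $B_R$ for the open ball of $\R^3$ with center $0$ and radius $R$. The cylindrical coordinates are $(r,\theta,z)$, with $r=(x_1^2+x_2^2)^{1/2}$ and $z=x_3$, and the associated frame is $(e_r,e_\theta,e_z)$.

\subsection{Liouville-type results for steady Euler flows in $\R^3$}

By a flow we mean a solution of the steady Euler equations
\begin{equation}\label{euler}
\left\{\begin{array}{ll}
v\cdot\nabla v+\nabla p=0 & \hbox{in }\R^3,\\[3pt]
\dive v=0 & \hbox{in }\R^3,
\end{array}\right.
\end{equation}
with $v$ and $p$ of class $C^1$. A flow is called \emph{parallel} if $v=V\,e$ for a constant unit vector $e$ and a scalar function $V$. In that case $V$ is invariant in the direction $e$, and $p$ is constant. We are interested in flows for which there are constants $\eta$ and $M$ such that
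\begin{equation}\label{pinch}
0<\eta\le|v|\le M<+\infty\quad\hbox{in }\R^3.
\end{equation}

Hamel and Nadirashvili~\cite{hn2} proved that every $C^2$ flow in $\R^2$ satisfying~\eqref{pinch} is parallel. This fails in $\R^3$, as shown by the flow
\begin{equation}\label{beltrami}
v=(\cos x_3,\sin x_3,0),\qquad p=0.
\end{equation}
The question is then to find which three-dimensional flows retain the planar rigidity. The first candidates are the axisymmetric flows without swirl since, like planar flows, they are described by a stream function and are orthogonal to their vorticity. To our knowledge, the question has remained open even for them. We answer it for this class, and then consider flows with no symmetry.

\subsubsection*{The case of axisymmetric flows without swirl}

These are the flows of the form $v=v_r(r,z)\,e_r+v_z(r,z)\,e_z$.

\begin{theo}\label{th1}
Let $v$ be an axisymmetric flow without swirl solving~\eqref{euler} and satisfying~\eqref{pinch}. Then $v$ is parallel to the axis: $v=V(r)\,e_z$, where $V$ has a constant strict sign, and $p$ is constant.
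\end{theo}

It is not assumed that $v_z$ has a sign, so that the streamlines could a priori turn back. Nor is the flow assumed to be periodic in $z$, or to converge as $z\to\pm\infty$ or as $r\to+\infty$. The vorticity may be unbounded and may change sign.

None of the three hypotheses can be dropped. First, if $W\in C^\infty_c((0,+\infty))$ is not identically zero, the swirling flow $v=e_z+W(r)\,e_\theta$ solves~\eqref{euler} with $p'(r)=W(r)^2/r$. It satisfies~\eqref{pinch} and is not parallel. Second, the flow
$$v=-rz\,e_r+(1+z^2)\,e_z,\qquad p=\frac{r^2(1+z^2)}{2}-\frac{|v|^2}{2},$$
has no swirl and satisfies $|v|\ge1$, but it is unbounded. Third, let $\phi$ be the entire solution of $y\,\phi''+(y-1)\,\phi=0$ with $\phi(0)=0$ and $\phi'(0)=1$, and set
$$u=\phi\Big(\frac{r^2}{2}\Big)\cos(\sqrt2\,z),\qquad v=\frac{-u_z\,e_r+u_r\,e_z}{r},\qquad p=-\frac{u^2+|v|^2}{2},$$
where $u_r$ and $u_z$ are the partial derivatives of $u$. This is a smooth non-parallel flow without swirl. It is bounded, because $\phi^2+y\,\phi'^2/(y-1)$ is nonincreasing for $y>1$, but it has stagnation points.

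\subsubsection*{The case of flows without symmetry}

Planar flows and axisymmetric flows without swirl have zero helicity density $v\cdot\curl v$, and so do potential flows and parallel flows. The next result uses this property in place of any symmetry.

\begin{theo}\label{th2}
Let $v$ be a flow solving~\eqref{euler} and satisfying~\eqref{pinch}. If $v\cdot\curl v=0$ in $\R^3$ and if $p$ is bounded from below, then $v$ is parallel.
\end{theo}

Both additional assumptions can be weakened. Let us denote the direction of the flow by
$$\tau=\frac{v}{|v|}.$$

\begin{theo}\label{th3}
Let $v$ be a flow solving~\eqref{euler} and satisfying~\eqref{pinch}. Assume that, for some constants $\mu\in[0,1)$ and $K\ge0$,
\begin{equation}\label{twist}
(v\cdot\curl v)^2\le\mu\,|v|^4\,|\nabla\tau|^2+K\,|\nabla p|^2\quad\hbox{in }\R^3.
\end{equation}
Then either $v$ is parallel, or
$$\limsup_{R\to+\infty}\ \frac{\inf_{B_R}p}{\ln R}\le-c,$$
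where $c>0$ depends only on $\eta$, $M$, $\mu$ and $K$.
\end{theo}

The restriction $\mu<1$ is optimal. Indeed, for the flow~\eqref{beltrami} one has $\curl v=-v$ and $|v|=|\nabla\tau|=1$, so that~\eqref{twist} holds with $\mu=1$ and $K=0$. On the other hand, we have not been able to remove the condition on the pressure from Theorem~\ref{th2} in general. We come back to this point at the end of Section~\ref{sec3}.

\begin{rem}\label{remlit}
Let us compare these results with earlier ones. In dimension two, besides~\cite{hn2}, Hamel and Nadirashvili proved the rigidity of flows without stagnation points in strips and half-planes~\cite{hn1} and in annular domains~\cite{hn3}. Their assumptions have since been weakened in several directions, see for instance~\cite{gwxy,gxx,wz}, and~\cite{pe} for pressure estimates in the planar case. De Regibus and Ruiz~\cite{dr} showed that the condition $\inf|v|>0$ of~\cite{hn2} cannot be replaced by $|v|>0$.

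In dimension three, the results closest to Theorem~\ref{th1} that we know of are the following. Constantin, Drivas and Ginsberg~\cite{cdg} proved the symmetry of suitable axisymmetric flows in periodic cylinders, where the domain is compact. Jiu and Xin~\cite{jx} proved that axisymmetric flows without swirl in $\R^3$ vanish if they have finite energy and tend to a state of rest at infinity. Other rigidity results concern decaying Beltrami flows~\cite{cc,n} and localizable flows~\cite{ps}. The flows considered here do not decay, and every profile $V$ with values in $[\eta,M]$ is allowed in the conclusion.

The proof in~\cite{hn2} is based on an elliptic equation in divergence form for the argument of the velocity, and on estimates of the growth of this argument. We use a different route, since the direction of a three-dimensional flow is not governed by such a scalar equation.
\end{rem}

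\subsection{A Liouville theorem for a first-order system}\label{sec12}

The proof of Theorem~\ref{th1} starts from the main idea of Hamel and Nadirashvili in~\cite{hn3}, which also appears in~\cite{hn1,hn2}. In the absence of stagnation points, the trajectories of the gradient of the stream function cross all streamlines. The stream function then solves a single semilinear elliptic equation in the whole domain, and one can apply comparison arguments which do not depend on the unknown nonlinearity. Here, such an argument shows that the pressure is bounded from below, and reduces Theorem~\ref{th1} to Theorem~\ref{th2}.

Theorems~\ref{th2} and~\ref{th3} are then obtained by applying the following proposition to the field $e^{-Ap}\,\tau$, with $A$ large. For a $C^1$ vector field $\xi$, we set
\begin{equation}\label{defZS}
Z(\xi)=(\dive\xi)\,\xi-\xi\cdot\nabla\xi,\qquad
S(\xi)=\sum_{i,j}\big(\partial_i\xi_j\,\partial_j\xi_i-\partial_i\xi_i\,\partial_j\xi_j\big).
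\end{equation}

\begin{pro}\label{pro}
For every $\Lambda\ge1$, there is $\gamma>0$ with the following property. Let $\xi\in C^1(\R^3,\R^3\setminus\{0\})$ and let $b:\R^3\to[\Lambda^{-1},\Lambda]$ be measurable. Assume that
\begin{equation}\label{system}
Z(\xi)=-b\,\nabla|\xi|^2\quad\hbox{and}\quad S(\xi)\ge\Lambda^{-1}|\nabla\xi|^2\quad\hbox{in }\R^3.
\end{equation}
Then either $\xi$ is constant, or $\ \liminf_{R\to+\infty}R^{-\gamma}\sup_{B_R}|\xi|^2>0$.
\end{pro}

Several classical ideas enter the proofs. The quantity $S$ is the saddle-splay null Lagrangian of the theory of liquid crystals, see~\cite{hkl}. The use of a subsolution to find a scale at which the energy is small comes from the theory of harmonic maps~\cite{gh,hjw}. On planar slices, we use Morrey's decay estimate for quasiregular maps~\cite{mor}, which we derive by Widman's hole-filling argument~\cite{w}. Lastly, the bound on the pressure is in the spirit of Modica's gradient estimate~\cite{mod}.

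\subsubsection*{Organization of the paper}

Section~\ref{sec2} contains some identities for $Z$ and $S$, and the study of the stream function and the pressure of axisymmetric flows. Theorems~\ref{th1}--\ref{th3} are proved in Section~\ref{sec3}. The proof of Proposition~\ref{pro}, which does not involve the Euler equations, is given in Section~\ref{sec4}.

\section{Some preliminaries}\label{sec2}

\subsection{Identities for vector fields}

It follows from~\eqref{defZS} that
\begin{equation}\label{algebra}
S(\xi)=|\nabla\xi|^2-|\curl\xi|^2-(\dive\xi)^2\quad\hbox{and}\quad|Z(\xi)|\le3\,|\xi|\,|\nabla\xi|.
\end{equation}
For smooth fields, a direct calculation gives $\dive Z(\xi)=-S(\xi)$. By mollification, this holds in the sense of distributions for $C^1$ fields. Since $S$ is unchanged when a constant is subtracted from $\xi$, we get
\begin{equation}\label{null}
\int\varphi\,S(\xi)=\int Z(\xi-a)\cdot\nabla\varphi
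\end{equation}
for every constant vector $a$ and every compactly supported Lipschitz function $\varphi$. The definitions~\eqref{defZS}, the bound on $Z$ and the identity~\eqref{null} also apply to $C^1$ fields from $\R^2$ to $\R^2$.

\subsection{The stream function and the pressure of an axisymmetric flow}\label{sec22}

In this subsection, $v$ is as in Theorem~\ref{th1}. Let $\Pi=(0,+\infty)\times\R$ be the meridian half-plane, with variables $(r,z)$, and let $\partial\Pi$ be the axis. The functions $v_r$ and $v_z$ are of class $C^1(\overline\Pi)$, and $p$ depends only on $(r,z)$, because $\nabla p\cdot e_\theta=0$. On the axis, $v_r=0$ by continuity of $v$, hence $|v_z|\ge\eta$. Replacing $v$ by $-v$ does not change $p$, so we may assume that $v_z>0$ on the axis.

The stream function is
$$u(r,z)=\int_0^rs\,v_z(s,z)\,ds.$$
Since $\dive v=0$, it satisfies $\partial_ru=r\,v_z$ and $\partial_zu=-r\,v_r$. Thus $u\in C^2(\overline\Pi)$, and
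\begin{equation}\label{boundsu}
|\nabla u|=r\,|v|\ge\eta\,r\quad\hbox{and}\quad|u|\le\frac{Mr^2}{2}\quad\hbox{in }\overline\Pi.
\end{equation}
We first describe the trajectories of $\nabla u$, which we parametrize by the values of $u$.

\begin{lem}\label{lemgeom}
One has $u\ge\eta r^2/2$ in $\Pi$, and the level set $\{u=t\}$ is connected for every $t>0$. Moreover, each $x\in\Pi$ lies on a curve $\sigma_x\in C([0,+\infty),\overline\Pi)\cap C^1((0,+\infty),\Pi)$ such that $\sigma_x(0)\in\partial\Pi$ and $u(\sigma_x(t))=t$ for all $t\ge0$.
\end{lem}

\begin{proof}
Each point of the axis is the center of an open half-disk of $\Pi$ in which $v_z>0$, hence $u>0$. The union $\mathcal W$ of these half-disks is connected. Let $P$ be the connected component of $\{u>0\}$ which contains $\mathcal W$.

For $x\in P$, let $\sigma_x$ be the solution of
$$\dot\sigma_x(t)=\frac{\nabla u(\sigma_x(t))}{|\nabla u(\sigma_x(t))|^2},\qquad\sigma_x(u(x))=x,$$
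and let $r_x(t)$ be its first coordinate. Then $u(\sigma_x(t))=t$. As long as $t>0$, it follows from~\eqref{boundsu} that
\begin{equation}\label{speed}
r_x(t)\ge\sqrt{\frac{2t}{M}}\quad\hbox{and}\quad|\dot\sigma_x(t)|\le\frac{1}{\eta\,r_x(t)}\le\frac1\eta\sqrt{\frac{M}{2t}}.
\end{equation}
Therefore $\sigma_x$ stays in a compact subset of $\Pi$ when $t$ stays in a compact subset of $(0,+\infty)$. It is thus defined in $(0,+\infty)$, with values in $P$. By~\eqref{speed}, it has a limit $\sigma_x(0)\in\overline\Pi$ at $t=0$, and
\begin{equation}\label{length}
|\sigma_x(t)-\sigma_x(0)|\le\frac{\sqrt{2Mt}}{\eta}\quad\hbox{for all }t>0.
\end{equation}

For each $t>0$, the map $x\mapsto\sigma_x(t)$ is continuous in $P$. Since~\eqref{length} is uniform in $x$, so is the map $x\mapsto\sigma_x(0)$. Its image is then a connected subset of the zero set of $u$ in $\overline\Pi$. The axis is closed in this zero set, and it is also relatively open because $u>0$ in $\mathcal W$. If $x\in\mathcal W$ tends to a point of the axis, then $\sigma_x(0)$ tends to the same point, by~\eqref{length} with $t=u(x)$, and hence it eventually belongs to the axis. Consequently, $\sigma_x(0)\in\partial\Pi$ for all $x\in P$.

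By~\eqref{speed}, the derivative of $r_x^2/2$ is at most $1/\eta$. Integrating from $0$ to $u(x)$ gives $u\ge\eta r^2/2$ in $P$. In particular, $u$ is positive at every limit point of $P$ in $\Pi$, and such a point belongs to $P$. Thus $P$ is open and closed in $\Pi$, that is, $P=\Pi$. Finally, the set $\{u=t\}$ is the image of $\Pi$ under the continuous map $x\mapsto\sigma_x(t)$, so it is connected.
\end{proof}

We can now derive the semilinear equation. It is convenient to use the variable $y=r^2/2$, and to set $U(y,z)=u(\sqrt{2y},z)$. Then
\begin{equation}\label{boundsU}
\eta\,y\le U\le M\,y\quad\hbox{and}\quad|\partial_yU|=|v_z|\le M.
\end{equation}

\begin{lem}\label{lemeq}
There is $F\in C([0,+\infty))\cap C^1((0,+\infty))$ such that $p+|v|^2/2=F(u)$ in $\overline\Pi$. With $f=F'$, one has
\begin{equation}\label{eqU}
\partial_{yy}U+\frac{\partial_{zz}U}{2y}=f(U)\quad\hbox{in }(0,+\infty)\times\R.
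\end{equation}
\end{lem}

\begin{proof}
By~\eqref{euler}, the $C^1$ function $H=p+|v|^2/2$ satisfies $\nabla H=v\times\curl v$. Since
\begin{equation}\label{vort}
\curl v=(\partial_zv_r-\partial_rv_z)\,e_\theta=-r\Big(\partial_{yy}U+\frac{\partial_{zz}U}{2y}\Big)\,e_\theta,
\end{equation}
this reads
\begin{equation}\label{gradH}
\nabla H=\Big(\partial_{yy}U+\frac{\partial_{zz}U}{2y}\Big)\nabla u\quad\hbox{in }\Pi.
\end{equation}
Each level set of $u$ in $\Pi$ is a connected regular curve, by~\eqref{boundsu} and Lemma~\ref{lemgeom}, hence $H$ is constant on it. Fix $x\in\Pi$ and define $F(t)=H(\sigma_x(t))$ for $t\ge0$. This function has the stated regularity, and $H=F(u)$ in $\Pi$, hence in $\overline\Pi$. Comparing $\nabla H=f(u)\nabla u$ with~\eqref{gradH} gives~\eqref{eqU}.
\end{proof}

Nothing is known about the sign or the monotonicity of $f$. The next lemma shows that its primitive is nevertheless bounded from below.

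\begin{lem}\label{lempressure}
One has $F\ge F(0)-M^2/2$ in $[0,+\infty)$. In particular, $p\ge F(0)-M^2$ in $\R^3$.
\end{lem}

\begin{proof}
Consider the infimum of the stream function on each cylinder,
$$m(y)=\inf_{z\in\R}U(y,z),\qquad y>0.$$
By~\eqref{boundsU}, $m$ is $M$-Lipschitz and maps $(0,+\infty)$ onto itself. It is also nondecreasing. Indeed, if $0<y'<y$, the curve $\sigma_x$ joining the axis to a point $x$ of the line $r^2/2=y$ crosses the line $r^2/2=y'$ at a point where $u<u(x)$.

We claim that
\begin{equation}\label{superm}
m''\le f(m)\quad\hbox{in the sense of distributions in }(0,+\infty).
\end{equation}
Let $G$ be a $C^2$ function with $G''=f(m)$. We have to show that $m-G$ is concave. If it is not, there are $0<y_1<y_2$ and an affine function $\ell$ such that $m-G-\ell$ vanishes at $y_1$ and $y_2$ and is negative somewhere in between. For $\delta>0$, set
$$\chi(y)=G(y)+\ell(y)-\delta\,(y-y_1)(y_2-y),\quad\hbox{so that}\quad\chi''=f(m)+2\delta.$$
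The function $m-\chi$ vanishes at $y_1$ and $y_2$. We fix $\delta$ so small that its minimum $-d$ over $[y_1,y_2]$ is negative.

For $\varepsilon>0$, the function $U(y,z)-\chi(y)+\varepsilon z^2$ reaches its minimum over $[y_1,y_2]\times\R$ at some point $(y_\varepsilon,z_\varepsilon)$, and this minimum tends to $-d$ as $\varepsilon\to0$. It follows that $y_1<y_\varepsilon<y_2$ for small $\varepsilon$. Since $m-\chi\ge-d$ and $U\ge m$, it also follows that $U(y_\varepsilon,z_\varepsilon)-m(y_\varepsilon)\to0$. At the minimum point, $\partial_{yy}U\ge\chi''$ and $\partial_{zz}U\ge-2\varepsilon$, and~\eqref{eqU} yields
$$f(U(y_\varepsilon,z_\varepsilon))\ge f(m(y_\varepsilon))+2\delta-\frac{\varepsilon}{y_1}.$$
For small $\varepsilon$, this contradicts the uniform continuity of $f$ in $[\eta y_1,My_2]$. Hence~\eqref{superm} holds.

Let now $0<t_1<t_2$, and choose $0<s_1<s_2$ with $m(s_i)=t_i$. Denote by a subscript $\varepsilon$ the convolution with a nonnegative mollifier of small support. In $[s_1,s_2]$ one has $m_\varepsilon''\le(f\circ m)_\varepsilon$ and $0\le m_\varepsilon'\le M$, whence
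$$-\frac{M^2}{2}\le\int_{s_1}^{s_2}m_\varepsilon''\,m_\varepsilon'\le\int_{s_1}^{s_2}(f\circ m)_\varepsilon\,m_\varepsilon'\ \mathop{\longrightarrow}_{\varepsilon\to0}\ \int_{s_1}^{s_2}f(m)\,m'=F(t_2)-F(t_1).$$
Letting $t_1\to0$ gives the bound on $F$. The bound on $p=F(u)-|v|^2/2$ follows.
\end{proof}

\section{Proof of the main results}\label{sec3}

\subsection{The case of flows without symmetry: proof of Theorems~\ref{th2} and~\ref{th3}}

Theorem~\ref{th2} follows from Theorem~\ref{th3} with $\mu=K=0$, so let $v$ be as in Theorem~\ref{th3}. Write $v=q\,\tau$ with $q=|v|$. Both $q$ and $\tau$ are of class $C^1$. The equation $\dive v=0$ means that $\tau\cdot\nabla q=-q\dive\tau$. Therefore
$$v\cdot\nabla v=q\,(\tau\cdot\nabla q)\,\tau+q^2\,\tau\cdot\nabla\tau=-q^2Z(\tau),$$
and the first equation of~\eqref{euler} becomes
\begin{equation}\label{gradp}
\nabla p=q^2\,Z(\tau).
\end{equation}

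Set $T=\tau\cdot\curl\tau$. Since $v\cdot\curl v=q^2T$, assumption~\eqref{twist} reads
\begin{equation}\label{twist2}
T^2\le\mu\,|\nabla\tau|^2+K\,|Z(\tau)|^2.
\end{equation}
As $|\tau|=1$, one has $\tau\cdot\nabla\tau=-\tau\times\curl\tau$, and this vector is orthogonal to $\tau$. Thus
$$|\curl\tau|^2=|\tau\cdot\nabla\tau|^2+T^2\quad\hbox{and}\quad|Z(\tau)|^2=(\dive\tau)^2+|\tau\cdot\nabla\tau|^2,$$
and~\eqref{algebra} gives
\begin{equation}\label{Stau}
S(\tau)=|\nabla\tau|^2-T^2-|Z(\tau)|^2.
\end{equation}

We now define
$$A=\frac{1+K}{\eta^2},\qquad\lambda=Aq^2\in[1+K,AM^2],\qquad h=e^{-Ap},\qquad\xi=h\,\tau.$$
The field $\xi$ is of class $C^1$ and does not vanish. By~\eqref{gradp}, $\nabla h=-\lambda\,h\,Z(\tau)$. In $Z(h\tau)$, the two terms containing $\nabla h$ cancel, and we obtain
\begin{equation}\label{Zxi}
Z(\xi)=h^2Z(\tau)=-\frac{1}{2\lambda}\,\nabla|\xi|^2.
\end{equation}
Taking the divergence of the first equality gives
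$$S(\xi)=h^2S(\tau)-2h\,\nabla h\cdot Z(\tau)=h^2\big(S(\tau)+2\lambda\,|Z(\tau)|^2\big).$$
This holds in the sense of distributions, hence everywhere, since all terms are continuous. From~\eqref{twist2}, \eqref{Stau} and the inequality $2\lambda-1-K\ge\lambda$, we infer that
$$S(\xi)\ge(1-\mu)\,h^2|\nabla\tau|^2+\lambda\,h^2|Z(\tau)|^2=(1-\mu)\,h^2|\nabla\tau|^2+\frac{|\nabla h|^2}{\lambda}.$$
Since $|\nabla\xi|^2=h^2|\nabla\tau|^2+|\nabla h|^2$, this inequality and~\eqref{Zxi} show that $\xi$ solves~\eqref{system} with
$$b=\frac1{2\lambda}\quad\hbox{and}\quad\Lambda=\max\Big(\frac{1}{1-\mu},\,2AM^2\Big).$$

We apply Proposition~\ref{pro}. If $\xi$ is constant, then so is $\tau=\xi/|\xi|$, and $v$ is parallel. Otherwise, there is $c_0>0$ such that $\sup_{B_R}e^{-2Ap}\ge c_0R^\gamma$ for all large $R$. Taking logarithms gives the second alternative of Theorem~\ref{th3}, with $c=\gamma/(2A)$.\hfill$\Box$

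\subsection{The case of axisymmetric flows: proof of Theorem~\ref{th1}}

By~\eqref{vort}, the vorticity is parallel to $e_\theta$ away from the axis, hence $v\cdot\curl v=0$ in $\R^3$. By Lemma~\ref{lempressure}, the pressure is bounded from below. Theorem~\ref{th2} then shows that $v$ is parallel. Its direction is that of $e_z$, because $v_r=0$ and $v\neq0$ on the axis. Finally, $\dive v=0$ gives $\partial_zv_z=0$. Thus $v=V(r)\,e_z$, where $V$ is continuous and does not vanish, and $\nabla p=-v\cdot\nabla v=0$.\hfill$\Box$

\subsubsection*{A related open question}

Does Theorem~\ref{th2} hold without any condition on the pressure? By Theorem~\ref{th3}, in a counterexample $\inf_{B_R}p$ would tend to $-\infty$ at least as fast as a multiple of $-\ln R$. In the axisymmetric case this is excluded by Lemma~\ref{lempressure}, which depends on the scalar equation~\eqref{eqU}. We do not know a substitute for this equation in the absence of symmetry.

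\section{Proof of Proposition~\ref{pro}}\label{sec4}

By~\eqref{null} and~\eqref{system}, the function $|\xi|^2$ is a subsolution of the operator $\dive(b\,\nabla\,\cdot)$. In dimension three, bounded subsolutions need not be constant. However, if $|\xi|$ grows slowly, this property provides a large ball in which the scaled energy of $\xi$ is small. We will show that a small energy decays at a fixed rate when the radius decreases, and the conclusion will follow by comparing the large ball with a fixed one.

In this section, $C$ stands for positive constants depending only on $\Lambda$. We write $h=|\xi|$, we call $\bar\xi_r$ the mean value of $\xi$ in $B_r$, and we set
$$E(r)=\frac1r\int_{B_r}|\nabla\xi|^2,\qquad D(r)=\frac1r\int_{B_r}|\nabla h|^2\le E(r).$$
The assumptions on $\xi$ are preserved, with the same $\Lambda$, by rotations, by dilations of the variable, and by multiplication of $\xi$ by a positive constant. The quantities $E$ and $D$ are invariant under dilations.

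We use three classical results, whose constants depend only on $\Lambda$ in our setting.
\begin{itemize}
\item[(a)] \emph{The weak Harnack inequality}~\cite[Theorem~8.18]{gt}. If $w\in H^1(B_4)$ is nonnegative and $\dive(b\nabla w)\le0$ in $B_4$, then $\|w\|_{L^2(B_2)}\le C\inf_{B_1}w$. The exponent $2$ is allowed since the dimension is $3$.
\item[(b)] \emph{The De Giorgi--Nash estimate.} There is $\alpha>0$ such that every solution $w\in H^1(B_{1/2})$ of $\dive(b\nabla w)=0$ satisfies $\int_{B_\rho}|\nabla w|^2\le C\rho^{1+\alpha}\int_{B_{1/2}}|\nabla w|^2$ for $0<\rho\le1/2$. This is~\cite[Theorem~8.24]{gt} combined with the Caccioppoli and Poincar\'e inequalities.
\item[(c)] \emph{Gehring's lemma}~\cite[Chapter~V, Proposition~1.1]{g}. Let $g\in L^2_{loc}(\R^3)$ be nonnegative and satisfy $\|g\|_{L^2(x+B_r)}\le Cr^{-1}\|g\|_{L^{6/5}(x+B_{2r})}$ for all $x\in\R^3$ and $r>0$. Then $\|g\|_{L^s(B_{1/2})}\le C\|g\|_{L^2(B_1)}$ for some $s>2$.
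\end{itemize}

The first lemma gives the smallness of the energy.

\begin{lem}\label{lemsmall}
Assume that $\sup_{B_4}|\xi|=1$ and let $\delta=1-\sup_{B_1}|\xi|^2$. Then $E(1)\le C\delta$ and $|\bar\xi_1|^2\ge1-C\delta$.
\end{lem}

\begin{proof}
The function $w=1-|\xi|^2$ is nonnegative in $B_4$, and $b\nabla w=Z(\xi)$. By~\eqref{null} and~\eqref{system},
\begin{equation}\label{super}
\int b\,\nabla w\cdot\nabla\varphi\ge\Lambda^{-1}\int\varphi\,|\nabla\xi|^2\ge0
\end{equation}
for every compactly supported Lipschitz function $\varphi\ge0$. Hence $\|w\|_{L^2(B_2)}\le C\delta$, by~(a).

Fix a cut-off function $\zeta\in C^\infty_c(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ in $B_1$. For $\varepsilon>0$, the choice $\varphi=\zeta^2/(w+\varepsilon)$ in~\eqref{super} and the Cauchy--Schwarz inequality give
$$\int\frac{b\,\zeta^2\,|\nabla w|^2}{(w+\varepsilon)^2}\le4\int b\,|\nabla\zeta|^2\le C.$$
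Thus $\int\zeta\,|\nabla w|\le C\|w+\varepsilon\|_{L^2(B_2)}$, and $\int\zeta\,|\nabla w|\le C\delta$ in the limit $\varepsilon\to0$. The choice $\varphi=\zeta^2$ in~\eqref{super} now yields $E(1)\le C\delta$. Lastly, $|\bar\xi_1|^2$ is the mean value in $B_1$ of $1-w-|\xi-\bar\xi_1|^2$, which is at least $1-C\delta$ by the Poincar\'e inequality.
\end{proof}

The second lemma is the main step. When $\xi$ is close to a nonzero constant vector, $h$ nearly solves a linear elliptic equation. Moreover, $\nabla h$ controls the derivative of $\xi$ along that vector, and the other derivatives can be estimated in the orthogonal planes.

\begin{lem}\label{lemstep}
There are $\alpha>0$, $\nu>0$ and $C_0\ge1$, depending only on $\Lambda$, such that the following holds. If $|\xi|\le1$ in $B_1$ and $|\bar\xi_1|\ge1/2$, then, for all $\rho\in(0,1/8]$,
\begin{align}
D(\rho)&\le C_0\,\rho^\alpha D(1)+C_0\,\rho^{-1}E(1)^{1+\nu},\label{decayD}\\
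E(\rho)&\le C_0\,\rho^\alpha E(1)+C_0\,\rho^{-1}\big(D(1)+E(1)^{1+\nu}\big).\label{decayE}
\end{align}
\end{lem}

\begin{proof}
Write $a=\bar\xi_1$. After a rotation, we may assume that $a=(0,0,|a|)$.

\smallskip
\emph{Step 1: the nonlinear error term.} For any constant vector $a'$ and any cut-off function $\zeta\ge0$, formulas~\eqref{system}, \eqref{algebra} and~\eqref{null} give
$$\Lambda^{-1}\int\zeta^2|\nabla\xi|^2\le\int Z(\xi-a')\cdot\nabla(\zeta^2)\le6\int\zeta\,|\nabla\zeta|\,|\xi-a'|\,|\nabla\xi|.$$
Hence $\int\zeta^2|\nabla\xi|^2\le36\Lambda^2\int|\nabla\zeta|^2|\xi-a'|^2$. Take a standard cut-off function between $x+B_r$ and $x+B_{2r}$, and let $a'$ be the mean value of $\xi$ in $x+B_{2r}$. The Sobolev--Poincar\'e inequality then shows that $|\nabla\xi|$ satisfies the assumption of~(c). Let $s>2$ be given by~(c), and let $\nu=1-2/s\in(0,1)$. Using $|\xi-a|\le2$ in $B_1$, together with the H\"older and Poincar\'e inequalities, we get
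\begin{equation}\label{error}
\int_{B_{1/2}}|\xi-a|^2|\nabla\xi|^2\le\Big(\int_{B_1}|\xi-a|^{2/\nu}\Big)^{\nu}\,\|\nabla\xi\|^2_{L^s(B_{1/2})}\le C\,E(1)^{1+\nu}.
\end{equation}

\smallskip
\emph{Step 2: proof of~\eqref{decayD}.} By~\eqref{null}, the field $Z(\xi-a)-Z(\xi)=Z(\xi-a)+2bh\nabla h$ is divergence free. After division by $2|a|$, this means that
$$\dive(b\nabla h+Y)=0,\qquad\hbox{where}\quad Y=\frac{2b\,(h-|a|)\nabla h+Z(\xi-a)}{2|a|}.$$
Since $|a|\ge1/2$ and $\big|h-|a|\big|\le|\xi-a|$, one has $|Y|\le C\,|\xi-a|\,|\nabla\xi|$.

Let $\tilde h\in h+H^1_0(B_{1/2})$ solve $\dive(b\nabla\tilde h)=0$. As $\tilde h$ minimizes the associated energy, $\int_{B_{1/2}}|\nabla\tilde h|^2\le\Lambda^2D(1)$. Testing the two equations with $h-\tilde h$ and using~\eqref{error}, we also get
$$\int_{B_{1/2}}|\nabla(h-\tilde h)|^2\le\Lambda^2\int_{B_{1/2}}|Y|^2\le C\,E(1)^{1+\nu}.$$
Applying~(b) to $\tilde h$ now gives $\int_{B_\rho}|\nabla h|^2\le C\rho^{1+\alpha}D(1)+C\,E(1)^{1+\nu}$, which is~\eqref{decayD}.

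\smallskip
\emph{Step 3: the derivative in the direction of $a$.} The component of $\xi\cdot\nabla\xi$ along $\xi$ has norm $|\xi\cdot\nabla h|$. Its component orthogonal to $\xi$ is the same as that of $-Z(\xi)=2bh\nabla h$. Thus $|\xi\cdot\nabla\xi|\le C\,|\nabla h|$ in $B_1$. Since
$$|a|\,\partial_3\xi=\xi\cdot\nabla\xi-(\xi-a)\cdot\nabla\xi,$$
it follows from~\eqref{error} that
\begin{equation}\label{d3}
\int_{B_{1/2}}|\partial_3\xi|^2\le C\,\big(D(1)+E(1)^{1+\nu}\big).
\end{equation}

\smallskip
\emph{Step 4: proof of~\eqref{decayE}.} For fixed $x_3$, we view $\xi'=(\xi_1,\xi_2)$ as a planar field in the variable $x'=(x_1,x_2)$. The planar quantity $S(\xi')$ satisfies
$$S(\xi)-S(\xi')=2\sum_{i=1,2}\big(\partial_i\xi_3\,\partial_3\xi_i-\partial_i\xi_i\,\partial_3\xi_3\big)\le C\,|\nabla\xi|\,|\partial_3\xi|.$$
By~\eqref{system} and Young's inequality,
\begin{equation}\label{slice}
|\nabla\xi|^2\le2\Lambda\,S(\xi')+C\,|\partial_3\xi|^2.
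\end{equation}
Let $\Delta_r$ be the disk $\{|x'|<r\}$ of $\R^2$, and note that the cylinder $Q=\Delta_{1/4}\times(-1/4,1/4)$ is contained in $B_{1/2}$. For $|t|<1/4$, set
$$I_t(r)=\int_{\Delta_r}|\nabla\xi(x',t)|^2dx',\qquad J_t=\int_{\Delta_{1/4}}|\partial_3\xi(x',t)|^2dx'.$$

Let $0<r\le1/8$ and $k\in\R^2$. Multiply~\eqref{slice} by $\zeta^2$, where $\zeta(x')$ is a standard cut-off function between $\Delta_r$ and $\Delta_{2r}$, and integrate over the plane $x_3=t$. By the planar version of~\eqref{null},
$$\int\zeta^2S(\xi')\,dx'\le6\int\zeta\,|\nabla\zeta|\,|\xi'-k|\,|\nabla\xi|\,dx',$$
and Young's inequality leads to
\begin{equation}\label{cacc2}
I_t(r)\le\frac{C}{r^2}\int_{\Delta_{2r}\setminus\Delta_r}|\xi'(x',t)-k|^2dx'+C\,J_t.
\end{equation}

We use~\eqref{cacc2} twice. First, let $k$ be the mean value of $\xi'(\cdot,t)$ in the annulus $\Delta_{2r}\setminus\Delta_r$. The Poincar\'e inequality in this annulus gives $I_t(r)\le C_1\big(I_t(2r)-I_t(r)+J_t\big)$, with $C_1$ depending only on $\Lambda$. Hence
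$$I_t(r)\le\frac{C_1}{1+C_1}\,I_t(2r)+J_t.$$
By iteration, and after decreasing $\alpha$ if necessary,
\begin{equation}\label{morrey}
I_t(\rho)\le C\rho^\alpha\,I_t(1/8)+C\,J_t\quad\hbox{for }0<\rho\le1/8.
\end{equation}
Second, take $r=1/8$ and $k=0$. One has $|\xi'|\le|\xi-a|$, because $a_1=a_2=0$. Furthermore, integration along vertical segments and the Poincar\'e inequality in $B_1$ give
$$\int_{\Delta_{1/4}}|\xi(x',t)-a|^2dx'\le C\int_Q\big(|\xi-a|^2+|\partial_3\xi|^2\big)\le C\,E(1).$$
Therefore $I_t(1/8)\le C\,E(1)+C\,J_t$ for every $|t|<1/4$. We insert this bound in~\eqref{morrey} and integrate over $|t|<\rho$:
$$\int_{B_\rho}|\nabla\xi|^2\le\int_{-\rho}^{\rho}I_t(\rho)\,dt\le C\rho^{1+\alpha}E(1)+C\int_Q|\partial_3\xi|^2.$$
Together with~\eqref{d3}, this proves~\eqref{decayE}.
\end{proof}

The two inequalities of Lemma~\ref{lemstep} can be iterated together.

\begin{lem}\label{lemiter}
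There are $\varepsilon_0>0$ and $\beta>0$, depending only on $\Lambda$, such that, if $|\xi|\le1$ in $B_1$, $|\bar\xi_1|\ge3/4$ and $E(1)\le\varepsilon_0$, then $E(r)\le Cr^\beta$ for all $r\in(0,1]$.
\end{lem}

\begin{proof}
Fix $\rho\in(0,1/8]$ such that $C_0\rho^\alpha\le1/4$. Set $L=C_0/\rho$ and $\Phi=E+4LD$, so that $E\le\Phi\le(1+4L)E$. Suppose that, for some $r\in(0,1]$,
\begin{equation}\label{induc}
|\bar\xi_r|\ge\frac12\quad\hbox{and}\quad(L+4L^2)\,E(r)^\nu\le\frac14.
\end{equation}
Then Lemma~\ref{lemstep}, applied to $\xi(r\,\cdot)$, gives
$$\Phi(\rho r)\le\frac{E(r)}4+2L\,D(r)+(L+4L^2)\,E(r)^{1+\nu}\le\frac{\Phi(r)}{2}.$$
Moreover, by the Poincar\'e inequality, $|\bar\xi_{\rho r}-\bar\xi_r|\le C_2\,\Phi(r)^{1/2}$, where $C_2$ depends only on $\rho$. Choose $\varepsilon_0>0$ so small that $\varepsilon_1=(1+4L)\,\varepsilon_0$ satisfies
$$(L+4L^2)\,\varepsilon_1^\nu\le\frac14\quad\hbox{and}\quad C_2\,\varepsilon_1^{1/2}\sum_{j\ge0}2^{-j/2}\le\frac14.$$
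By induction on $j\ge0$, one has $\Phi(\rho^j)\le2^{-j}\varepsilon_1$, and~\eqref{induc} holds at $r=\rho^j$. Since $E(r)\le\rho^{-1}E(\rho^j)$ for $\rho^{j+1}<r\le\rho^j$, the lemma follows with $\beta=\ln2/|\ln\rho|$.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{pro}]
Assume that $\xi$ is not constant, and fix $r_0>0$ such that $E(r_0)>0$. Set $N(R)=\sup_{B_R}|\xi|^2>0$. By Lemma~\ref{lemsmall}, there is $\delta_0\in(0,1)$, depending only on $\Lambda$, such that the field $N(4R)^{-1/2}\,\xi(R\,\cdot)$ satisfies the assumptions of Lemma~\ref{lemiter} whenever $N(R)\ge(1-\delta_0)\,N(4R)$. Hence, for every $R\ge r_0$,
\begin{equation}\label{dicho}
\hbox{either}\quad N(4R)>\frac{N(R)}{1-\delta_0},\qquad\hbox{or}\quad E(r_0)\le C\Big(\frac{r_0}{R}\Big)^{\beta}N(4R).
\end{equation}
Choose $\gamma\in(0,\beta]$ such that $4^\gamma(1-\delta_0)\le1$, and set $n_j=4^{-j\gamma}N(4^jr_0)$. With $R=4^jr_0$, the alternative~\eqref{dicho} gives
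$$n_{j+1}\ge\min\Big(n_j,\frac{E(r_0)}{4^\gamma\,C}\Big)\quad\hbox{for all }j\ge0.$$
Thus $\inf_jn_j>0$. Since $N$ is nondecreasing, we conclude that $\liminf_{R\to+\infty}R^{-\gamma}N(R)>0$.
\end{proof}

\end{document}
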